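# Gauge-invariant symplectic algorithms for Schrödinger-Maxwell systems with mesh-uniform long-term energy bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Canonical symplectic algorithms of arbitrary order in space and time are constructed for the three-dimensional Schrödinger-Maxwell equations. They are unitary and gauge invariant, and they preserve Gauss's law at every grid point. Convergence is proved for smooth solutions. A long-term energy bound is proved for Coulomb potentials and data of any size, with no smoothness assumption and with constants independent of the grid and of the speed of light. At a fixed small CFL number $\varepsilon$, the method of order $p$ on a grid of spacing $h$ has energy error $O(\varepsilon^ph^{3/2})$ for $h^{-\kappa/\varepsilon}$ steps. A logarithmic reduction of the step size extends the bound to all time steps. We also show that the all-time bound stated for an earlier algorithm fails in general.

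**Keywords:** Schrödinger-Maxwell equations; symplectic structure; gauge invariance; backward error analysis; long-term energy conservation

## 1. Introduction

An atom in an intense laser field is ionized, driven and made to radiate in ways that perturbation theory does not describe [1]. The Schrödinger-Maxwell (SM) equations are the basic semi-classical model that includes the reaction of the electrons on the field. Simulations must resolve fast oscillations for very many steps, so the accumulation of errors is a central concern.

Chen, Qin, Liu, Xiao, Zhang, He and Wang [2] discretized the canonical Poisson bracket of the SM system and obtained unitary symplectic splitting algorithms. Their spatial discretization is of first order and is not gauge invariant. They state that the energy error is bounded for all time steps, and support this by simulations. Related Hamiltonian and high-order symplectic schemes appear in [3,4]. Ma, Cao, Huang and Lin [5] proved optimal error estimates for an implicit finite element scheme in the Coulomb gauge. That scheme conserves charge and energy, is of second order in time, and is not designed to be symplectic. Gauge invariance can be retained through Wilson's link variables [6], as has been done for the linear Schrödinger equation [7] and for Maxwell-Klein-Gordon and Dirac-Maxwell systems [8,9]. Splittings that respect the gauge symmetry are known to conserve Gauss's law [10].

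Energy bounds for symplectic methods come from backward error analysis [11,12]. The classical theory assumes that the numerical solution stays in a compact set. It covers $e^{\kappa/\varepsilon}$ steps at CFL number $\varepsilon$, so at fixed $\varepsilon$ the time interval shrinks to zero as the grid is refined. Faou and Grébert [13] obtained mesh-uniform results for semilinear equations, with an order of accuracy that grows as $\varepsilon$ decreases, assuming that the numerical solution stays bounded in a Wiener algebra. That assumption has been removed for small data or near solitary waves in one dimension [14–16]. These results do not apply to the SM system. Its coupling contains derivatives, its energy space is not an algebra, and its energy does not control the vector potential. We know of no mesh-uniform long-term energy bound for a symplectic discretization of this system.

In this paper we prove such a bound. We construct algorithms of any order $2s$ in space and $p$ in time that are symplectic, unitary and gauge invariant, and that preserve Gauss's law (Theorem 1). The main result, Theorem 2, bounds their energy error for arbitrary data, with a step-size restriction as the only condition. Corollary 1 extends the bound to all time steps, and Theorem 3 gives convergence with error $O(h^{2s}+\tau^p)$. In Section 6 we show that the algorithm of [2] has solutions of unbounded energy for every grid and every step size.

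The bracket and the splitting are those of [2], and the covariant differences follow [6,7]. The proof of Theorem 2 combines Poincaré's integral form of the Baker-Campbell-Hausdorff formula with the Schwarz lemma. The use of differences of iterates together with the maximum principle is close to the discrete averaging of Gelfreich and Vieiro [17]. The new ingredient is a gauge-covariant estimate showing that the algorithm can be run in complex time for logarithmically many periods of the fastest grid oscillation.

## 2. Canonical Structure and Gauge Symmetry of Schrödinger-Maxwell Systems

We work in atomic units and in the temporal gauge, on the torus $\mathbb T=(\mathbb R/\ell\mathbb Z)^3$ with $\ell\ge1$. The wavefunctions of $N$ electrons are collected in $\psi=(\psi_1,\dots,\psi_N)$, and their real potentials in $V=\mathrm{diag}(V_1,\dots,V_N)$. The SM equations are

$$
i\dot\psi=\mathcal K(A)\psi,\qquad \dot A=4\pi Y,\qquad \dot Y=\mathcal J-\frac{c^2}{4\pi}\nabla\times\nabla\times A, \tag{1}
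$$

where $\mathcal K(A)=-\frac12(\nabla-iA)^2+V$ and $\mathcal J=\operatorname{Im}\big(\bar\psi\cdot(\nabla-iA)\psi\big)$.

Write $\psi=(\psi_R+i\psi_I)/\sqrt2$. As shown in [2], system (1) is canonical in the pairs $(\psi_R,\psi_I)$ and $(A,Y)$. Its Hamiltonian is the sum of

$$
\mathcal H_{qm}=\int\bar\psi\cdot\mathcal K(A)\psi\,dx,\qquad 
\mathcal H_{em}=\int\Big(2\pi|Y|^2+\frac{c^2}{8\pi}|\nabla\times A|^2\Big)dx .
$$

Each part is invariant under the time-independent gauge transformations

$$
(\psi,A,Y)\mapsto(e^{i\chi}\psi,\;A+\nabla\chi,\;Y). \tag{2}
$$

The corresponding conserved density is $\nabla\cdot Y+|\psi|^2$. Gauss's law sets it equal to a fixed background charge.

In this gauge a static electric field makes $A$ grow linearly in time. Bounded energy therefore does not confine a trajectory to a compact set, and long-term estimates must be independent of the size of $A$.

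## 3. Gauge-invariant Geometric Algorithms for Schrödinger-Maxwell Systems

Let $\Gamma$ be the uniform grid of spacing $h=\ell/M\le1$, with $M$ odd. Put $\langle f,g\rangle=h^3\sum_\Gamma\bar f\cdot g$. The associated norm is $\|\cdot\|$, and $\|\cdot\|_k$ is the corresponding grid $L^k$ norm.

Let $\mathcal P$ be the space of real trigonometric polynomials with frequencies $|k_j|<\pi/h$, and let $P$ be the $L^2$ projection onto it. Sampling is an isometry from $(\mathcal P,L^2)$ onto the real grid functions. A discrete state is $z=(\psi,A,Y)$, with $\psi:\Gamma\to\mathbb C^N$ and $A,Y\in\mathcal P^3$. In nodal values the bracket is

$$
\{F,G\}=h^{-3}\sum_\Gamma\big(F_{\psi_R}\cdot G_{\psi_I}-F_{\psi_I}\cdot G_{\psi_R}+F_A\cdot G_Y-F_Y\cdot G_A\big).
$$

The covariant shift $T_j$ in direction $e_j$ is the unitary operator whose powers are

$$
T_j^rf(x)=e^{-ihb_{jr}(A)(x)}f(x+rhe_j),\qquad b_{jr}(A)(x)=\frac1h\int_0^{rh}A_j(x+ye_j)\,dy .
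$$

Fix $s\ge1$ and define

$$
q(y)=\sum_{m=0}^{s-1}\binom{2m}{m}\frac{y^m}{16^m(2m+1)},\qquad 
D_j=\frac1h\,q(2-T_j-T_j^{-1})(T_j-1)=\frac1h\sum_{|r|\le s}d_rT_j^r . \tag{3}
$$

At $y=4\sin^2(\theta/2)$, the polynomial $q$ is a partial sum of the series for $(\theta/2)/\sin(\theta/2)$. Hence

$$
1\le q(y)\le\pi/2,\qquad y\,q(y)^2=\theta^2+O(\theta^{2s+2}). \tag{4}
$$

With $D=D(A)=(D_1,D_2,D_3)$, the discrete Hamiltonian is

$$
H=H_{qm}+H_{em},\qquad H_{qm}=\langle\psi,K(A)\psi\rangle,\qquad K(A)=\tfrac12D^\dagger D+V,
$$

where $H_{em}$ is the restriction of $\mathcal H_{em}$ to $\mathcal P^3\times\mathcal P^3$. Let $D'[\beta]$ be the derivative of $D(A)$ in the direction $\beta$. The canonical equations are (1) with $K$ in place of $\mathcal K$ and with the current $J\in\mathcal P^3$ defined by

$$
\langle J,\beta\rangle=-\operatorname{Re}\langle D\psi,D'[\beta]\psi\rangle,\qquad 
D_j'[\beta]=-i\sum_rd_r\,b_{jr}(\beta)\,T_j^r . \tag{5}
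$$

The flow of $H_{em}$ is the vacuum Maxwell flow, which is explicit in Fourier space. The flow of $H_{qm}$ is

$$
(\psi,A,Y)\mapsto\Big(e^{-itK(A)}\psi,\;A,\;Y+\int_0^tJ\big(e^{-it'K(A)}\psi,A\big)\,dt'\Big). \tag{6}
$$

We consider two variants of the substeps.

- **Variant E** uses these exact flows. Under the step restriction of Section 4 we have $\|tK\|=O(\varepsilon)$, so the Taylor series of (6) converges rapidly.
- **Variant M** applies the implicit midpoint rule to each subsystem. This is the Cayley time advance of [2]. It needs only linear solves and is defined for every real step.

One time step is the composition

$$
\Phi_t=\Psi^m_{a_mt}\circ\dots\circ\Psi^1_{a_1t}, \tag{7}
$$

where $\Psi^l$ is the substep for $F_l\in\{H_{em},H_{qm}\}$. We take the Lie composition ($p=1$), the Strang composition ($p=2$), or Yoshida's iterated compositions [18] (any even order $p$). The weights belonging to each subsystem sum to one. We write $\bar a=\sum_l|a_l|$ and $z^n=\Phi_\tau^n z^0$.

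**Theorem 1.** *In both variants $\Phi_t$ is symplectic and acts unitarily on each $\psi_i$. It commutes with (2) for every $\chi\in\mathcal P$, and it conserves $\nabla\cdot Y+|\psi|^2$ at every grid point.*

*Proof.* Hamiltonian flows and the midpoint rule are symplectic [12]. Each $\psi_i$ is multiplied by exponentials or Cayley transforms of skew-Hermitian matrices, which are unitary.

Since $hb_{jr}(\nabla\chi)(x)=\chi(x+rhe_j)-\chi(x)$, we have $D(A+\nabla\chi)e^{i\chi}=e^{i\chi}D(A)$. Thus (2) is an affine symplectic symmetry of both subsystems, and it commutes with their flows and midpoint maps.

Differentiating the invariance of $H_{qm}$ in $\chi$ gives $2\operatorname{Re}\langle i\chi\psi,K\psi\rangle=\langle J,\nabla\chi\rangle$. Along the flow of $H_{qm}$ this reads $\frac{d}{dt}\langle\chi,|\psi|^2+\nabla\cdot Y\rangle=0$. The flow of $H_{em}$ changes neither $\psi$ nor $\nabla\cdot Y$. The nodal values of $\chi$ are arbitrary, and the midpoint rule preserves invariants of degree at most two. ∎

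## 4. Long-term Energy Bounds for the Geometric Algorithms

We assume only that $\|V_i\|\le v$ for every $i$. The Coulomb potential $V_i(x)=-Z/\max\{\operatorname{dist}(x,x_i),h\}$ satisfies this with $v$ independent of $h$. In this section constants depend only on $s,\ell,v$ and the composition (7). They do not depend on $h,\tau,c,N$ or the data.

Put $\|f\|_A^2=\|f\|^2+\|D(A)f\|^2$. We have $\big||f(x+he_j)|-|f(x)|\big|\le|(T_j-1)f(x)|$ and $q\ge1$. The Sobolev inequality for the trilinear interpolant of $|f|$ therefore gives, for every real $A$,

$$
\|f\|_6\le C\|f\|_A,\qquad \|f\|_\infty\le Ch^{-1/2}\|f\|_A . \tag{8}
$$

Since $|\langle\psi_i,V_i\psi_i\rangle|\le v\|\psi_i\|^{1/2}\|\psi_i\|_6^{3/2}$, Young's inequality provides a constant $\mu$ such that

$$
E(z):=H(z)+\mu\|\psi\|^2\;\asymp\;\|\psi\|_A^2+\|Y\|^2+c^2\|\nabla\times A\|^2 . \tag{9}
$$

For $R>0$, define the fastest frequency, the CFL number and the coupling parameter by

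$$
\Omega=\frac1{h^2}+\frac ch+\frac R{\sqrt h},\qquad \varepsilon=\tau\Omega,\qquad \delta=\frac R{\Omega\sqrt h}<1 .
$$

Set $\lambda=\delta$ for Variant E and $\lambda=1$ for Variant M.

**Theorem 2.** *There are constants $\varepsilon_0,\kappa,C>0$ such that, whenever $E(z^0)\le R^2$ and $\varepsilon\le\varepsilon_0$,*

$$
|H(z^n)-H(z^0)|\le C\lambda\,\varepsilon^pR^2\qquad\text{for }0\le n\le(e/\delta)^{\kappa/\varepsilon}. \tag{10}
$$

Note that $\delta\le Rh^{3/2}$. For fixed $R$ and $\varepsilon$ and small $h$, Variant E thus has energy error $O(\varepsilon^ph^{3/2})$ for at least $h^{-\kappa/\varepsilon}$ steps. If instead $\varepsilon=h^\gamma$ with $\gamma>0$, the number of steps exceeds $\exp(\kappa h^{-\gamma})$.

The proof uses complex step sizes, so we regard $\psi_R,\psi_I,A,Y$ as complex variables. Multiplication of $\psi$ by $i$ then means the rotation $(\psi_R,\psi_I)\mapsto(-\psi_I,\psi_R)$. Scalar products are extended bilinearly, adjoints become transposes, and norms remain Hermitian. Both $H_{em}$ and $H_{qm}$ are entire, and (8) holds for complexified $f$.

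**Lemma 1.** *Let $A$ be real and let $\alpha$ be complex with $\|\alpha\|\le\sqrt h$. Then*

$$
\|D(A+\alpha)f\|\le C\|f\|_A,\qquad 
\|K(A+\alpha)f\|_A\le Ch^{-2}\|f\|_A,\qquad 
\|J(f,A+\alpha)\|\le Ch^{-1/2}\|f\|_A^2 .
$$

*Proof.* Minkowski's inequality gives $\|b_{jr}(\alpha)\|\le|r|\,\|\alpha\|$. Hence $h\|b_{jr}(\alpha)\|_\infty\le sh^{-1/2}\|\alpha\|\le s$ for $|r|\le s$. By (3) and (5), the operator $D(A+\alpha)$ and its transpose have norm at most $C/h$, and

$$
\|(D(A+\alpha)-D(A))f\|\le C\|\alpha\|\,\|f\|_\infty,\qquad 
\|D'(A+\alpha)[\beta]f\|\le C\|\beta\|\,\|f\|_\infty .
$$

With (8), these give the first and third bounds. Next, $\|V_if_i\|\le v\|f_i\|_\infty$, so $\|K(A+\alpha)f\|\le Ch^{-1}\|f\|_A$. The second bound follows from $\|g\|_A\le Ch^{-1}\|g\|$. ∎

**Lemma 2.** *There are constants $\kappa_0,C_1>0$ with the following property. Let $z$ be real with $E(z)\le3R^2$. Apply to it a sequence of substeps of one variant, with complex step sizes $t_k$ such that*

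$$
\Omega|t_k|\le\kappa_0,\qquad \sigma:=\Omega\sum_k|t_k|\le\sigma_*:=\kappa_0\log(e/\delta).
$$

*The resulting states, including the midpoints in Variant M, are holomorphic in the $t_k$. Each such state $z'$ satisfies*

$$
|F(z')-F(z)|\le C\lambda R^2e^{C_1\sigma},\qquad F\in\{H_{em},H_{qm}\}. \tag{11}
$$

*Proof.* Let $A^0$ be the potential of $z$. Along the sequence put

$$
u=\|\psi\|_{A^0},\qquad w=\big(\|Y\|^2+c^2\|\nabla\times A\|^2\big)^{1/2},\qquad a=\|A-A^0\| .
$$

Initially $u+w\le CR$ and $a=0$.

Suppose $a\le\sqrt h$. By Lemma 1, a substep of size $t$ for $H_{qm}$ multiplies $u$ by at most $e^{C\Omega|t|}$. It increases $w$ by at most $C|t|h^{-1/2}u^2$ and leaves $a$ unchanged.

The curl has norm at most $\sqrt3\pi/h$ on $\mathcal P^3$. So a substep for $H_{em}$ multiplies $w$ by at most $e^{C\Omega|t|}$. It increases $a$ by at most $C|t|w$ and leaves $u$ unchanged.

For Variant M these statements follow from the Neumann series of the Cayley inverses, which converge when $\kappa_0$ is small. That series also gives holomorphy. The exact substeps are entire.

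Accumulating the estimates and using $R/(\Omega\sqrt h)=\delta<1$, we obtain

$$
u+w\le CRe^{C\sigma},\qquad a\le C\Omega^{-1}R\,\sigma e^{C\sigma}=C\delta\sqrt h\,\sigma e^{C\sigma}.
$$

Since $\log y\le2\sqrt y$,

$$
C\delta\,\sigma_*e^{C\sigma_*}\le2C\kappa_0\,\delta\,(e/\delta)^{1/2+C\kappa_0}\le\tfrac12
$$

for small $\kappa_0$. The condition $a\le\sqrt h$ therefore propagates along the whole sequence.

For Variant M, (11) follows from $|F|\le C(u^2+w^2)$. For Variant E, each of the two energies is constant along its own flow. Along the other flow it changes at the rate $\pm4\pi\langle Y,J\rangle$, and

$$
|\langle Y,J\rangle|\le Ch^{-1/2}R^3e^{C\sigma}=C\Omega\,\delta R^2e^{C\sigma}.
$$

Integration along a path of length $\sigma/\Omega$ gives (11). ∎

We now construct the modified energy. In the step $\Phi_t$ starting at $z$, let $z_l$ be the state entering the $l$-th substep in Variant E, or the midpoint of that substep in Variant M. Define

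$$
G_t(z)=\sum_la_lF_l(z_l),\qquad 
g_k(t,z)=\sum_{j=0}^k(-1)^j\binom kj\,G_t(\Phi_t^jz),
$$

$$
\widetilde H_t(z)=\sum_{k=0}^{\nu}\frac1{k+1}\int_0^1g_k(\theta t,z)\,d\theta .
$$

The integer $\nu$ will be chosen below.

**Lemma 3.** *On a fixed grid, as $t\to0$,*

$$
g_k=O(t^k),\qquad \sum_{k<p}\frac{g_k}{k+1}=H+O(t^p),\qquad \widetilde H_t\circ\Phi_t-\widetilde H_t=O(t^{\nu+2}).
$$

*Proof.* Let $L_Ff=\{f,F\}$, let $X_F$ be the Hamiltonian vector field of $F$, and let $Uf=f\circ\Phi_t$. For an exact substep, $\partial_t(f\circ\Psi_t)=\{f\circ\Psi_t,F\}$.

For a midpoint substep, let $\zeta(z)$ be the midpoint and let $B$ be the Jacobian of $X_F$ there. Implicit differentiation gives

$$
d\zeta=(1-tB/2)^{-1},\qquad (d\Psi_t)^{-1}\partial_t\Psi_t=(1+tB/2)^{-1}X_F(\zeta).
$$

The last expression equals $X_{F\circ\zeta}$, because $B$ is infinitesimally symplectic. Thus $\partial_t(f\circ\Psi_t)=\{f\circ\Psi_t,F\circ\zeta\}$. All substeps preserve the bracket, so in both variants

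$$
\partial_tU=L_{G_t}U,\qquad UL_FU^{-1}=L_{UF}.
$$

Work now with formal power series in $t$. We have $U=1+O(t)$ and $g_k=(1-U)^kG_t$, which proves the first claim. The formula for the derivative of the exponential [12, Sect. III.4] gives

$$
\partial_t\log U=\varphi(\operatorname{Ad}U)L_{G_t}=L_{\varphi(U)G_t},\qquad 
\varphi(y)=\frac{\log y}{y-1}=\sum_{k\ge0}\frac{(1-y)^k}{k+1}.
$$

Hence $\log U=L_W$ with $W=\int_0^t\varphi(U)G\,dt'$, and so $UW=e^{L_W}W=W$. Since $\widetilde H_t=W/t+O(t^{\nu+1})$, the third claim follows.

Finally, order $p$ means that $L_W=tL_H+O(t^{p+1})$. The coefficients of $W-tH$ through degree $p$ are therefore constant in $z$. They vanish at the fixed point $z=0$, where $H_{em}=H_{qm}=0$. Thus $\partial_tW=H+O(t^p)$, which is the second claim. ∎

*Proof of Theorem 2.* Choose $\nu=\lfloor\sigma_*/(8\bar a\varepsilon)\rfloor-2$. Because $\sigma_*\ge\kappa_0$, a small $\varepsilon_0$ ensures that

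$$
8p\bar a\varepsilon\le\kappa_0,\qquad e^{8C_1\bar a\varepsilon}\le2,\qquad \nu\ge\max\{p,\ \sigma_*/(16\bar a\varepsilon)\}.
$$

Let $z$ be real with $E(z)\le3R^2$. Since $\sum_la_lF_l(z)=H(z)$, Lemma 2 bounds every value of $G-H(z)$ along an admissible complex sequence by $C\lambda R^2e^{C_1\sigma}$. We use the Schwarz lemma in the following form: if $f=O(t^k)$ is holomorphic and $|f|\le S$ on $|t|\le r$, then $|f(t)|\le S(|t|/r)^k$.

*Change in one step.* For $|t|\le8\tau$, the evaluation of $\widetilde H_t(\Phi_tz)-\widetilde H_t(z)$ involves sequences with $\sigma\le8\bar a\varepsilon(\nu+2)\le\sigma_*$. For these, $e^{C_1\sigma}\le2^{\nu+2}$. The absolute values of the coefficients of $G$ sum to at most $2^{\nu+2}$, and the constant $H(z)$ cancels. The difference is thus at most $C\lambda R^24^{\nu+2}$ on this disc. Lemma 3 and the Schwarz lemma give

$$
|\widetilde H_\tau(\Phi_\tau z)-\widetilde H_\tau(z)|\le C\lambda R^2\,2^{-\nu}. \tag{12}
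$$

*Distance from $H$.* The function $\sum_{k<p}g_k/(k+1)-H(z)$ is bounded by $C\lambda R^2$ on $|t|\le\kappa_0/(p\bar a\Omega)$ and vanishes to order $p$. For $|t|\le\tau$ it is therefore at most $C\lambda R^2\varepsilon^p$.

For $p\le k\le\nu$, use the radius $r_k=\max\{8\tau,\ \kappa_0/((k+1)\bar a\Omega)\}$. Lemma 2 applies on this disc with $e^{C_1\sigma}\le C2^k$, so $|g_k|\le C\lambda R^24^k$ there. Since $4\tau/r_k\le\min\{\frac12,\,C(k+1)\varepsilon\}$, for $|t|\le\tau$ we get

$$
|g_k|\le C\lambda R^2(4\tau/r_k)^k\le C\lambda R^2\varepsilon^p(k+1)^p2^{-k}.
$$

Summation over $k$ gives

$$
|\widetilde H_\tau(z)-H(z)|\le C\lambda\varepsilon^pR^2 . \tag{13}
$$

*Induction.* The Schwarz lemma on $|t|\le\kappa_0/(\bar a\Omega)$ also gives $|H(\Phi_\tau z)-H(z)|\le C\varepsilon R^2$. Mass is conserved, so $E$ and $H$ change by the same amount.

Let $n\le2^{\nu/2}$ and suppose $E(z^k)\le2R^2$ for $k<n$. For small $\varepsilon_0$ we then have $E(z^n)\le3R^2$. By (12) and (13),

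$$
|H(z^n)-H(z^0)|\le C\lambda R^2\big(\varepsilon^p+n2^{-\nu}\big)\le C\lambda\varepsilon^pR^2,
$$

where we used $2^{-\nu/2}\le2^{-\kappa_0/(32\bar a\varepsilon)}\le C\varepsilon^p$. For small $\varepsilon_0$ this gives $E(z^n)\le2R^2$ and closes the induction. Finally, $2^{\nu/2}\ge(e/\delta)^{\kappa/\varepsilon}$ with $\kappa=\kappa_0\log2/(32\bar a)$. ∎

**Corollary 1.** *Decrease $\varepsilon_0$ if necessary, and let $2E(z^0)\le R^2$ and $\varepsilon\le\varepsilon_0$. For $k=0,1,2,\dots$ in turn, take $\lfloor(e/\delta)^{2^k\kappa/\varepsilon}\rfloor$ steps of size $2^{-k}\tau$. Then*

$$
|H(z^n)-H(z^0)|\le C\lambda\,\varepsilon^pR^2\qquad\text{for all }n\ge0,
$$

*and the $n$-th step has size at least $\tau/\max\{1,\log n\}$.*

*Proof.* Apply Theorem 2 to each block with the same $R$. The errors sum to at most $C\lambda R^2\sum_k(2^{-k}\varepsilon)^p\le R^2/2$, so $E\le R^2$ at the start of every block. If step $n$ lies in block $k\ge1$, then $n>e^{2^{k-1}\kappa/\varepsilon}$. For $\varepsilon_0\le\kappa/2$ this gives $2^k\le\log n$. ∎

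The schedule is fixed in advance, so every step still satisfies Theorem 1. A time $T\ge2\tau$ is reached in $O\big((T/\tau)\log(T/\tau)\big)$ steps.

## 5. Convergence of the Geometric Algorithms

For a smooth state put $\Pi z=(\psi|_\Gamma,PA,PY)$. Let $\|\cdot\|_{H^1_h}$ be the norm $\|\cdot\|_A$ with $A=0$. In this section constants may also depend on the solution and on $T,c,N,V$, but not on $h$ or $\tau$.

**Theorem 3.** *Let $V$ be smooth and let $z(t)$ be a smooth solution of (1) on $\mathbb T\times[0,T]$. Run Variant E from $\Pi z(0)$. There are constants $\theta_0,C>0$ such that, if $h^{2s}+\tau^p\le\theta_0\sqrt h$ and $n\tau\le T$, then*

$$
\|\psi^n-\psi(n\tau)\|_{H^1_h}+\|A^n-A(n\tau)\|_{H(\mathrm{curl})}+\|Y^n-Y(n\tau)\|_{L^2}\le C(h^{2s}+\tau^p).
$$

*Proof.* We establish consistency and then use a relative energy, in the spirit of [19].

*Consistency in time.* The continuum subflows are the vacuum Maxwell flow and the analogue of (6), a linear Schrödinger flow with smooth coefficients followed by a quadrature. On smooth data they depend smoothly on time and on parameters in every Sobolev norm. The order conditions for (7) are algebraic identities between Lie derivatives. Taylor's theorem therefore shows that one step of the continuum splitting from $z(n\tau)$ differs from $z((n+1)\tau)$ by $O(\tau^{p+1})$ in every $C^k$ norm. Its intermediate states are uniformly smooth.

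*Consistency in space.* The Maxwell flow commutes with $\Pi$. For the other subflow, replacing $A$ by $PA$ causes errors $O(h^k)$ for every $k$. Write $D_j^\dagger D_j=h^{-2}\sum_rw_rT_j^r$. By (4), smooth functions $g$ satisfy

$$
h^{-2}\sum_rw_rg(rh)=-g''(0)+O(h^{2s}). \tag{14}
$$

Apply this to $g_x(y)=\exp\big(-i\int_0^yA_j(x+y'e_j)\,dy'\big)\psi(x+ye_j)$ and its $x$-derivatives. It shows that $K\psi-\mathcal K\psi$ is the restriction to $\Gamma$ of a function that is $O(h^{2s})$ in $C^1$.

For the current, put $\omega_{j,y}(x)=\operatorname{Im}\big(\bar\psi(x)\cdot g_x(y)\big)=y\mathcal J_j(x)+O(y^2)$. Differentiating $H_{qm}$ gives

$$
\langle J,\beta\rangle=-\frac1{2h}\sum_{j,r}w_r\langle b_{jr}(\beta),\omega_{j,rh}\rangle .
$$

Since $b_{jr}(\beta)\in\mathcal P$ and $\omega$ is smooth, the grid sums equal the corresponding integrals up to $O(h^k)\|\beta\|$ for every $k$. Up to such errors,

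$$
J_j=-\frac1{2h^2}P\sum_rw_r\Theta_x(rh),\qquad \Theta_x(y)=\int_0^y\omega_{j,y}(x-y'e_j)\,dy' .
$$

Here $\Theta_x''(0)=2\mathcal J_j(x)$, so (14) gives $\|J-P\mathcal J\|\le Ch^{2s}$.

*Relative energy.* During each substep, compare the numerical state with the image $\hat z$ under $\Pi$ of the continuum splitting started at $z(n\tau)$. At the end of the step, hold the numerical state fixed and move $\hat z$ linearly to $\Pi z((n+1)\tau)$ during an auxiliary time $\tau$. Put

$$
(\phi,\alpha,\eta)=(\psi-\hat\psi,\ A-\hat A,\ Y-\hat Y),\qquad \hat D=D(\hat A),\qquad B=D-\hat D,
$$

$$
\zeta=D\psi-\hat D\hat\psi,\qquad \mathcal N^2=\|\phi\|_{H^1_h}^2+\|\alpha\|^2+\|\nabla\times\alpha\|^2+\|\eta\|^2 .
$$

Assume for now that $\mathcal N\le\sqrt h$. Then $\|\psi\|_\infty\le C$ by (8). Formulas (3) and (5) give the pointwise bounds

$$
|Bf|\le C\sum_{j,r}|b_{jr}(\alpha)|\,|f(\cdot+rhe_j)|,\qquad 
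|(D'-\hat D')[\beta]f|\le Ch\sum_{j,r}|b_{jr}(\alpha)\,b_{jr}(\beta)|\,|f(\cdot+rhe_j)| .
$$

Set $Z_\beta=D'[\beta]\psi-\hat D'[\beta]\hat\psi$. Hölder's inequality yields

$$
\|\zeta-\hat D\phi\|\le C\|\alpha\|,\quad 
\|Bf\|_1\le C\|\alpha\|\,\|f\|,\quad 
\|Z_\beta\|_1\le C\|\beta\|\mathcal N,\quad 
\|Z_\beta\|\le C\|\beta\|_{L^\infty}\mathcal N. \tag{15}
$$

For a large constant $\Lambda$, the following quantity is thus equivalent to $\mathcal N^2$:

$$
Q=Q_1+H_{em}(\alpha,\eta)+\Lambda\big(\|\phi\|^2+\|\alpha\|^2\big),\qquad 
Q_1=\tfrac12\|\zeta\|^2+\operatorname{Re}\langle\hat D\hat\psi,B\phi\rangle+\langle\phi,V\phi\rangle .
$$

We estimate $\dot Q$ on the three kinds of interval.

(i) In a substep for $H_{qm}$, both $A$ and $\hat A$ are constant. We have $i\dot\phi=\Xi-\varrho$, where the residual $\varrho$ is $O(h^{2s})$ in $C^1$ and

$$
\Xi=\tfrac12D^\dagger\zeta+\tfrac12B^\dagger\hat D\hat\psi+V\phi,\qquad |\langle\Xi,f\rangle|\le C\mathcal N\|f\|_A .
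$$

The terms of $\dot Q_1$ containing $\dot\phi$ add up to $2\operatorname{Re}\langle\Xi,\dot\phi\rangle=2\operatorname{Re}\langle\Xi,i\varrho\rangle$. Hence

$$
\dot Q_1=2\operatorname{Re}\langle\Xi,i\varrho\rangle+\operatorname{Re}\langle\zeta,B\partial_t\hat\psi\rangle+\operatorname{Re}\langle\hat D\partial_t\hat\psi,B\phi\rangle=O(\mathcal N^2+h^{2s}\mathcal N).
$$

Since $\|\phi\|_A\le C\mathcal N$, the same bound holds for the derivative of $\|\phi\|^2$. Moreover,

$$
\langle J-\hat J,\beta\rangle=-\operatorname{Re}\langle\zeta,D'[\beta]\psi\rangle-\operatorname{Re}\langle\hat D\hat\psi,Z_\beta\rangle,
$$

so (15) and consistency give $\|\dot\eta\|\le C(\mathcal N+h^{2s})$.

(ii) In a substep for $H_{em}$, the quantities $\phi$, $\hat\psi$ and $H_{em}(\alpha,\eta)$ are constant, and $\dot\alpha=4\pi\eta$. Also

$$
\dot\zeta=4\pi\big(D'[\eta]\psi+Z_{\hat Y}\big),\qquad \dot B=4\pi\big(D'[\eta]+(D'-\hat D')[\hat Y]\big).
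$$

Hence $\|\dot\zeta\|\le C\mathcal N$ and $\|\dot B\phi\|_1\le C\mathcal N^2$. Since $\partial_t(\hat D\hat\psi)$ is bounded, $|\dot Q|\le C\mathcal N^2$.

(iii) On the auxiliary interval, $\partial_t\hat z=O(\tau^p)$ in $C^1$. Then $\dot\phi$, $\dot\alpha$, $\nabla\times\dot\alpha$, $\dot\eta$, $\dot\zeta$, $\partial_t(\hat D\hat\psi)$ and the operator $\dot B$ are all $O(\tau^p)$. Hence $|\dot Q|\le C\tau^p\mathcal N$.

In every case $|\dot Q|\le C\big(Q+(h^{2s}+\tau^p)^2\big)$. The total duration is at most $(\bar a+1)T$, and $Q=0$ initially. Gronwall's inequality gives $\mathcal N\le C(h^{2s}+\tau^p)$. For small $\theta_0$ this is below $\sqrt h/2$, so the assumption on $\mathcal N$ is justified by continuity. The projection errors of $A$ and $Y$ are $O(h^{2s})$, which completes the proof. ∎

## 6. Analytical Examples

Two examples that can be treated by hand show what the choices in Section 3 achieve.

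The first concerns the algorithm of [2] with periodic boundaries, in the first-order form used for its simulations: a midpoint substep for the wavefunctions followed by a midpoint Maxwell substep. Let $H_d$ be the discrete energy of [2].

**Proposition 1.**

*(a) Fix any grid, step size, potentials and initial state with $\psi\ne0$. If a sufficiently large uniform field is added to $Y^0$, then $H_d(z^n)$ grows at least like $n^2$.*

*(b) For $V=0$ and $\tau\le1$ there are data, with mass and energy bounded independently of $h$ and $\tau$, such that $H_d(z^0)>0$ and*

$$
H_d(z^n)\ge\frac{\tau}{32\pi}(n\tau)^2H_d(z^0)\qquad\text{for all }n.
$$

*Proof.* (a) Add $ue_1/4\pi$ to $Y^0$. Constants here may depend on everything except $u$ and $n$. The Schrödinger matrix $K_d(A)$ of [2] is multiplication by $\frac12|A(x)|^2$ plus a Hermitian matrix of norm at most $C(1+\|A\|_\infty)$. The current is at most $C(1+\|A\|_\infty)\|\psi\|^2$.

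Write $A^n=n\tau ue_1+\tilde A^n$. Suppose $n\ge1$ and $\|\tilde A^n\|_\infty\le n\tau u/2$. For large $u$ we then have $K_d(A^n)\ge(n\tau u)^2/16$. The midpoint wavefunction $(1+i\tau K_d/2)^{-1}\psi^n$ is thus $O((nu)^{-2})$, and the increment of $Y$ is $O((nu)^{-3})$. The increment at $n=0$ does not depend on $u$.

The $n$-th power of the Maxwell substep has norm $O(n)$, since it is elliptic on each oscillating mode and a shear on the kernel of the curl. The increments are summable, so $\|\tilde A^{n+1}\|_\infty\le C(n+1)$. For large $u$ this starts and closes the induction. Therefore $H_d(z^n)\ge(n\tau u)^2\|\psi^0\|^2/16$.

(b) Take spatially constant fields with $|\psi|^2=\rho=\tau/(32\pi^2)$, $A=ae_1$ and $4\pi Y=ue_1$. Start from $a_0=0$ and $u_0=1$. The algorithm reduces to

$$
u_{n+1}=u_n-4\pi\rho\tau f(a_n),\qquad a_{n+1}=a_n+\tau u_{n+1},\qquad f(a)=\frac a{1+\tau^2a^4/16}.
$$

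On $[0,\infty)$ the function $f$ is unimodal, with $\max f\le2/\sqrt\tau$ and $\int f=\pi/\tau$. As long as $u_n\ge\frac12$, the points $a_n$ are at least $\tau/2$ apart, so $\sum f(a_n)\le4/\sqrt\tau+2\pi/\tau^2$. The total decrease of $u$ is then at most $\tau^{3/2}/(2\pi)+\frac14<\frac12$.

By induction, $u_n\ge\frac12$ and $a_n\ge n\tau/2$ for all $n$. The claim follows from $H_d=\ell^3\big(u^2/8\pi+\rho a^2/2\big)$. ∎

This does not contradict the finite-time simulations in [2]. It shows that the compactness assumption of the classical theory can fail. For the data in (b), with $c$ and a small $\varepsilon$ fixed, the energy of that algorithm doubles within $O(h^{-3})$ steps. By Theorem 2, Variant E has energy error $O(h^{3/2})$ over the same steps.

The second example shows that the difference between the two variants in (10) is real. Use Variant M with $s=1$, $p=2$ and $V=0$. Take constant fields with $|\psi|^2=h^2/4\pi$, $hA=\theta e_1$ and $4\pi Y=ue_1$, and let $\tau=\gamma h^2$ with $\gamma$ fixed. The algorithm reduces to the Störmer-Verlet method with step $h\tau$ for the Hamiltonian

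$$
\frac{u^2}2+\frac2\gamma\arctan\frac{\gamma(1-\cos\theta)}2,\qquad\text{whereas}\qquad 
H=\frac{\ell^3}{4\pi}\Big(\frac{u^2}2+1-\cos\theta\Big).
$$

Starting from $(\theta,u)=(0,3)$, the angle passes $\pi$ after $O(h^{-3})$ steps. This is a bounded interval of the rescaled time, on which the Störmer-Verlet method converges as $h\to0$. The energy error at that moment therefore tends to

$$
\frac{\ell^3}{2\pi}\Big(1-\frac{\arctan\gamma}\gamma\Big)=\frac{\ell^3\gamma^2}{6\pi}+O(\gamma^4).
$$

Since $\varepsilon\to\gamma$, the bound $O(\varepsilon^2)$ for Variant M is attained. At fixed CFL number, refining the grid does not remove the error of the Cayley substeps, whereas the error of Variant E tends to zero.

## 7. Conclusions

The algorithms constructed here are symplectic, unitary and gauge invariant, and they preserve Gauss's law. Their energy error is controlled in terms of the initial mass and energy, uniformly in the grid and the speed of light, and Coulomb nuclei are allowed. With a fixed step the bound lasts for $(e/\delta)^{\kappa/\varepsilon}$ steps. With logarithmically decreasing steps it lasts for all time. The variant with exact substeps converges at any prescribed order in space and time.

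The results concern periodic boundaries and exactly evaluated substeps, and the convergence theorem requires smooth potentials and solutions. We have not computed $\varepsilon_0$ or $\kappa$, and we do not claim that the number of steps in Theorem 2 is optimal. Convergence rates for Coulomb potentials, and the absorbing boundaries needed to compute ionization rates, remain to be treated.
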